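\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Omin}{\mathbb O_{\min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
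\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Branching of minimal representations]{Branching of minimal representations under symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict a minimal representation of a real simple Lie group, not of type $A$, to a symmetric subgroup. For every pair where the restriction is not discretely decomposable we determine both the continuous and the discrete spectrum. As a consequence we decompose the metaplectic representation under the Levi factors of the Heisenberg parabolic subgroups of the non-Hermitian exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

A minimal representation $\Pi$ of a simple Lie group $G$ is the analogue of the metaplectic representation, and a basic problem is to decompose it under a symmetric subgroup $H$. We solve this problem for all symmetric pairs where $\Pi|_H$ is not discretely decomposable. We assume that $\fg_\C$ is simple and not of type $A$, so that the Joseph ideal is defined.

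The answer has one form for all pairs. The pair determines a parabolic subgroup of $H$ with abelian nilradical $\fn$, a family $I(s)$ of degenerate principal series, and a quartic form $q$ on $\fn^*$. If $q=0$ then $\Pi|_H$ is the integral of $I(it)$ over $t\in\R$. Otherwise
\[
\Pi|_H\cong\int_0^\infty I(it)\,dt\ \oplus\ \bigoplus_{\nu}\bigoplus_{\cO}\pi_{\nu,\cO}.
\]
Here $\cO$ runs over the finitely many Levi orbits in $\{q>0\}$, and $\pi_{\nu,\cO}$ is an irreducible quotient of $I(\nu)$ with an explicit inner product. The parameter $\nu$ runs over $1,2,3,\dots$ or over $\frac12,\frac32,\frac52,\dots$, according as the involution reverses or preserves the orientation of a certain Lagrangian cone. See Theorem \ref{main}.

Our starting point is the work of Zhang \cite{Z}, who decomposed the metaplectic representation of $Sp(2,\R)$ under the principal $SL(2,\R)$. This subgroup is the semisimple Levi factor $M$ of the Heisenberg parabolic subgroup of $G_2$. Such decompositions are needed for the analysis of representations induced from Heisenberg parabolic subgroups; see \cite{FWZ} for the Hermitian groups. For $H=SL(2,\R)\times M$ our theorem gives the $L^2$ theta correspondence of this dual pair, and with it the branching of the metaplectic representation under $M$. This covers, for instance, $E_{7(7)}$ and $E_{7(-25)}$ in $Sp(28,\R)$. Zhang's theorem is the case $G=G_2$.

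As in \cite{Z} we study the spectrum of the Casimir operator. In Joseph's realization of $\Pi$ it becomes the Bessel operator $(y\partial_y)^2+q(u)y^{-2}$. Where $q(u)>0$ this operator is not essentially self-adjoint on test functions, and the discrete spectrum depends on a boundary condition at $y=0$. The main step is to find that condition. The constituents are then identified by letting $y$ tend to infinity.

We mention the closest earlier work. Kobayashi \cite{K} proved that the multiplicities in $\Pi|_H$ are bounded. Kobayashi and Oshima \cite{KO} determined when $\Pi|_H$ is discretely decomposable; we do not treat those pairs. For $O(p,q)$, Kobayashi and {\O}rsted \cite{KOr} found the discretely decomposable branching laws and constructed an infinite discrete spectrum in the other cases. Hermitian groups can be studied by the Berezin transform \cite{ZB}, and degenerate principal series of type $A$ are treated in \cite{KOP}. Frahm and Labriet \cite{FL} decomposed minimal representations under a different family of dual pairs. For the non-Hermitian exceptional groups we know of no earlier complete branching law with continuous spectrum for a symmetric pair.

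Several of our tools come from elsewhere. The formula for a Weyl group element in Lemma \ref{weyl} is in substance that of Kazhdan and Savin \cite{KS} and Frahm \cite{F}; we reprove what we need. M\"ollers and Oshima \cite{MO} reduced a branching problem for $O(1,N)$ to an ordinary differential operator by a Fourier transform. The argument of Lemma \ref{irr} is modelled on Howe's theory of rank \cite{H}. The passage from a dual pair to a Fourier coefficient is as in Mao--Rallis \cite{MR} and Gan--Gomez \cite{GG}.

Section 2 recalls the Heisenberg grading, Joseph's realization and the Bessel operator. In Section 3 we compute the action of $\fh$ and the behaviour of smooth vectors at $y=0$. The decomposition is stated and proved in Section 4.

\section{Preliminaries}

\subsection{The symmetric pair and the Heisenberg grading}

Let $G$ be a connected Lie group with finite center, with $\fg_\C$ simple and not of type $A$. Let $\Omin\subset\fg_\C$ be the minimal nilpotent orbit. Let $\sigma$ be an involution of $\fg$, and $H$ the connected subgroup with Lie algebra $\fh=\fg^\sigma$. We assume that
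\begin{equation}\label{hyp}
\sigma E=-E\quad\text{for some }E\in\fg\cap\Omin .
\end{equation}
By Lemma \ref{KOlem} below this holds in all the cases we consider.

Choose an $\fsl_2$-triple $(E,Z,F)$ with $\sigma Z=Z$ and $\sigma F=-F$. Let $B$ be the invariant form with $B(E,F)=1$. The eigenspaces of $\ad Z$ are
\[
\fg=\R F+\fg_{-1}+(\fm+\R Z)+V+\R E,\qquad V=\fg_1 .
\]
The centralizer $\fm$ of the triple is semisimple and acts irreducibly on $V_\C$. It preserves the symplectic form $\Omega$ given by $[v,v']=\Omega(v,v')E$. Let $M$ be the simply connected group with Lie algebra $\fm$. We write $\theta$ for the character by which the centralizer of $Z$ acts on $E$, and also for its differential.

The involution $\sigma$ reverses $\Omega$. Hence $\fn=V^\sigma$ and $U=V^{-\sigma}$ are complementary Lagrangians, and
\[
\fh=\bar\fn+\fl+\fn,\qquad \bar\fn=[U,F].
\]
Put $N=\exp\fn$, $\bar N=\exp\bar\fn$ and $L=Z_H(Z)$. Then $L\bar N$ is a parabolic subgroup of $H$ with abelian nilradical. We let $L$ act on $U$ through the identification $u\mapsto[u,F]$ of $U$ with $\bar\fn\cong\fn^*$, so that $l\cdot u=\theta(l)^{-1}\Ad(l)u$. Define
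\[
\Psi(u)=(\ad u)^3F,\qquad (\ad u)^4F=6q(u)E\quad(u\in V),\qquad \Xi=V\cap\Omin .
\]

\begin{lemma}\label{geom}
\textup{(1)} If $u\in V_\C$ and $q(u)\ne0$, then $[\Psi(u),[u,F]]=-3q(u)Z$ and
\[
z_\pm(u):=u\mp\frac{\Psi(u)}{3\sqrt{q(u)}}\in\Omin .
\]
\textup{(2)} Suppose $\Xi\neq\emptyset$. Then $M$ is transitive on $\Xi$, and $\fg$ has a subalgebra $\fsl(3,\R)$ with $E=e_{13}$, $F=e_{31}$ and $e_{12},e_{23}\in\Xi$.
\end{lemma}

\begin{proof}
In type $C$ we have $q=0$ and $\Xi=\emptyset$. In the other types $V_\C\cap\Omin$ is the cone of highest weight vectors of $\fm_\C$. Moreover $E=e_{13}$ and $F=e_{31}$ in a subalgebra $\fsl(3,\C)$ generated by long root vectors.

For $u=e_{12}+e_{23}$ we find $[u,F]=e_{21}-e_{32}$, $\Psi(u)=-3(e_{12}-e_{23})$ and $q(u)=1$. So (1) holds for this $u$. It belongs to an $\fsl_2$-triple with neutral element $2Z$, so its orbit under the complex centralizer of $Z$ is dense in $V_\C$. Now (1) follows by equivariance and continuity; note that $z_\pm\ne0$ because $\Omega(u,z_\pm)=\mp2\sqrt{q(u)}$.

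If $\Xi\ne\emptyset$, its projectivization is a real flag manifold of $M$. A point $z\in\Xi$ spans a restricted root space, for a root $\alpha$ with $\alpha(Z)=1$ and of the same length as $\theta$. The root spaces for $\pm\alpha$ and $\pm\theta$ generate $\fsl(3,\R)$. The element $\alpha^\vee-\frac12Z\in\fm$ generates the positive multiples of $z$. The restricted root system is of type $B_r$ $(r\ge3)$, $D$, $E$, $F_4$ or $G_2$. In each case some root $\gamma\perp\theta$ has $\alpha(\gamma^\vee)$ odd, and the element $(-1)^{\gamma^\vee}$ of $M$ sends $z$ to $-z$.
\end{proof}

The set $\Xi$ is empty exactly when $\fg$ is Hermitian. When $\Xi\ne\emptyset$ put $Z'=e_{22}-e_{33}$. The eigenspaces of $\ad Z'$ in $V$ are
\begin{equation}\label{bigr}
V=V_2+V_1+V_0+V_{-1},\qquad V_2=\R e_{23},\quad V_{-1}=\R e_{12},
\end{equation}
and $\Omega$ pairs $V_k$ with $V_{1-k}$. Let $\fm_1$ be the $1$-eigenspace of $\ad Z'$ in $\fm$. Then $[\fm_1,e_{12}]=V_0$, and the tangent space of $\Xi$ at $e_{12}$ is $V_{-1}+V_0$. Thus $\Xi$ is a connected conic Lagrangian submanifold.

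\subsection{Minimal and metaplectic representations}

Let $\fr=\R Z+V+\R E$, with group $R\subset G$. The localized enveloping algebra $\mathcal U(\fr_\C)[E^{-1}]$ is the algebra of differential operators on $\R^\times\times U$ with coefficients in $\C[y^{\pm1},u]$, through
\begin{equation}\label{model}
E=iy,\qquad n=i\Omega(n,u),\qquad w=-y\partial_w,\qquad Z=2y\partial_y+\partial_u+\tfrac12\dim U .
\end{equation}
Here $n\in\fn$, $w\in U$, and $\partial_u$ is the Euler operator. The same formulas apply to any splitting of $V$ into two Lagrangians. For fixed $y$ they give the Schr\"odinger representation of $V+\R E$. Let $\Lambda_y$ be the corresponding metaplectic representation on $L^2(U)$. It satisfies $\Lambda_{-y}=\overline{\Lambda_y}$, and its class depends only on $\sgn y$.

Joseph \cite{J} proved that there is a unique algebra homomorphism
\[
\Phi:\mathcal U(\fg_\C)\to\mathcal U(\fr_\C)[E^{-1}]
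\]
which is the identity on $\fr$. Its kernel is the Joseph ideal. An irreducible unitary representation $(\Pi,\cH)$ of $G$ is \emph{minimal} if its annihilator is this ideal. These representations are classified in \cite{T}.

\begin{lemma}\label{realize}
Let $\Pi$ be minimal. There are Hilbert spaces $\tau_\pm$ such that
\[
\cH=L^2(\R_+\times U;\tau_+)\oplus L^2(\R_-\times U;\tau_-),
\]
with measure $|y|^{-1}dy\,du$ and with $\fr$ acting by \eqref{model}. The commutant of $R$ consists of the operators on $\tau_+$ and $\tau_-$. Let $\cD$ be the space of smooth functions that have compact support in $y\in\R^\times$ and are Schwartz in $u$. Then:
\begin{enumerate}
\item every smooth vector of $\Pi$ is $C^\infty$ on $\{y\ne0\}$;
\item $\cD\subset\cH^\infty$ and $d\Pi=\Phi$ on $\cD$;
\item $M$ acts by $\Lambda_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Mautner phenomenon $\exp\R E$ fixes no nonzero vector. The Stone--von Neumann theorem and Mackey theory give the model and the commutant. Sobolev's lemma gives (1).

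For $X\in\fg$ and large $k$ we have $E^k\Phi(X)\in\mathcal U(\fr_\C)$ and $E^kX-E^k\Phi(X)\in\ker\Phi$. So $d\Pi(X)f=\Phi(X)f$ on $\{y\neq0\}$ for $f\in\cH^\infty$. Multiplication by $\chi(y)$, $\chi\in C_c^\infty(\R^\times)$, is an average of $\Pi(\exp tE)$ against a Schwartz function. It preserves $\cH^\infty$, because $\Ad(\exp tE)$ is polynomial in $t$. As $\cH^\infty$ is dense in the space of $R$-smooth vectors, the vectors $\chi f$ are dense in $\cD$. On them the Sobolev norms of $G$ are bounded by seminorms of $\cD$. This gives (2).

For $T\in\fm$ the operator $\Phi(T)-d\Lambda_y(T)$ commutes with $\fr$, so it is a scalar. These scalars form a character of $\fm$ and therefore vanish. Since $\cD$ is a core for each $d\Lambda_y(T)$, we get (3).
\end{proof}

\begin{lemma}\label{KOlem}
If the Harish-Chandra module of a minimal representation is not discretely decomposable under $\fh$, then \eqref{hyp} holds.
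\end{lemma}

\begin{proof}
Take a $\sigma$-stable Cartan decomposition $\fg=\mathfrak k+\mathfrak p$. The criterion of Kobayashi and Oshima \cite[\S4]{KO} says that the module is discretely decomposable unless $\sigma\beta=-\beta$. Here $\beta$ is a highest weight of $\mathfrak p_\C$ for a suitable $\sigma$-stable Cartan subalgebra of $\mathfrak k$. The weight vectors for $\pm\beta$ lie in $\Omin$, since one of them lies in the associated variety. They generate the complexification of a $\sigma$-stable $\fsl(2,\R)$, and $\sigma=-1$ on its compact Cartan subalgebra. So $\sigma$ fixes a hyperbolic element of this $\fsl(2,\R)$ and reverses its root vectors.
\end{proof}

\subsection{Waves and the metaplectic representation}

Call a point $z$ of a conic Lagrangian submanifold of $V$ \emph{regular} if the projection to $U$ along $\fn$ is a local diffeomorphism at $z$. Near $z$ the submanifold then has the generating function $S(u)=\frac12\Omega(n,u)$, where $n+u$ is its point over $u$. A \emph{wave at $z$} is a function
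\[
f(y,u)=|y|^{1/2}e^{iS(u)/y}a(y,u),
\]
where $a$ is smooth up to the boundary on each half-space $\pm y\ge0$ and has compact support, with $u$ close to the projection of $z$. We write $a_\pm(u)=a(\pm0,u)$.

\begin{lemma}\label{phase}
Let $g$ belong to the universal cover of $Sp(V)$. Suppose that $z$ is regular and that $gz$ is a regular point of the transformed Lagrangian, with generating function $S'$. Let $\kappa$ be the local diffeomorphism of $U$ induced by $g$. For a wave $f$ at $z$ we have, near the projection of $gz$,
\[
\Lambda_y(g)f=|y|^{1/2}e^{iS'/y}\big(a'_\pm+o(1)\big),\qquad y\to\pm0,
\]
where $a'_\pm\circ\kappa=c^{\pm1}|\det d\kappa|^{-1/2}a_\pm$ and $c^2=\sgn\det d\kappa$.
\end{lemma}

\begin{proof}
Write $g$ as a product of two elements in general position and treat them in turn. For $y>0$ each acts by a kernel $(2\pi iy)^{-d/2}(\det b)^{-1/2}e^{i\phi(u',u)/y}$. Here $d=\dim U$, $b$ is an off-diagonal block, and $\phi$ is a real quadratic form \cite[Ch.~4]{Fo}. Apply the method of stationary phase. The Hessian $h$ of $\phi+S$ in $u$ satisfies $d\kappa=bh$. If $e$ is its signature, then $c^2=i^{-d}\,i^{e}\sgn\det b=\sgn\det(bh)$. For $y<0$ take complex conjugates.
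\end{proof}

The models for two splittings of $V$ differ by an operator $\Lambda_y(g)$. So the lemma also describes a change of model, with the same spaces $\tau_\pm$.

\subsection{The Bessel operator and its spectrum}

For real $q\ne0$ consider $\mathcal B_q=(r\partial_r)^2+qr^{-2}$ on $L^2(\R_+,dr/r)$, and put $\zeta=\sqrt{|q|}/r$. We recall its classical spectral theory.

\begin{proposition}[{see \cite[Ch.~IV]{Ti}}]\label{bessel}
If $q<0$, then $\mathcal B_q$ is essentially self-adjoint on $C_c^\infty(\R_+)$ and has no eigenvalues.

If $q>0$, each element of the maximal domain has the form $\zeta^{-1/2}(c_+e^{i\zeta}+c_-e^{-i\zeta}+o(1))$ as $r\to0$. The self-adjoint extensions $\mathcal B_{q,\eta}$ are given by $c_-=\eta c_+$, $|\eta|=1$. The eigenvalues of $\mathcal B_{q,\eta}$ are the numbers $\nu^2$ with $\nu>0$ and $e^{i\pi(\nu+1/2)}=\eta$. They are simple, with unit eigenfunctions $\sqrt{2\nu}\,J_\nu(\zeta)$.

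In both cases there is for each $t>0$ a generalized eigenfunction with eigenvalue $-t^2$ of the form
\[
\psi_t(r)=r^{it}+\Sigma(t)r^{-it}+O(r^{-2})\quad(r\to\infty),\qquad|\Sigma(t)|=1,
\]
and $f\mapsto\int f\bar\psi_t\,dr/r$ is unitary from the orthogonal complement of the eigenfunctions onto $L^2(\R_+,dt/2\pi)$.
\end{proposition}

\section{The action of $\fh$ and the behaviour of smooth vectors}

\subsection{The action of $\fh$ and its Casimir element}

Put $r=|y|$ and $\tau=\tau_+\oplus\tau_-$, so that $\cH=L^2(\R_+\times U;\tau)$. The group $L$ normalizes $R$ and preserves $\fn$ and $U$. By Lemma \ref{realize},
\[
\Pi(l)f(r,u)=|\det(l\cdot)|^{-1/2}\,\delta(l)\,f\big(|\theta(l)|r,\ l^{-1}\cdot u\big)
\]
for a unitary representation $\delta$ of $L$ on $\tau$. The operator $\delta(l)$ preserves or exchanges $\tau_\pm$ according to the sign of $\theta(l)$. By Lemma \ref{realize}(3), $\delta$ is trivial on the identity component of $L$. Define, by normalized induction,
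\[
I(s)=\Ind_{L\bar N}^H(\delta\otimes|\theta|^s),\qquad \rho=\Ind_{L\bar N}^H\big(L^2(\R_+,dr/r;\tau)\big),
\]
where in the second case $l$ acts by $k(r)\mapsto\delta(l)k(|\theta(l)|r)$.

We realize both on functions $\varphi$ of $x\in\fn$, and identify $\varphi$ with its Fourier transform by $\varphi(x)=\int_U\hat\varphi(u)e^{-i\Omega(x,u)}du$. Then $\rho$ acts on $\cH$ and agrees with $\Pi$ on $LN$. The Mellin transform $\cM_sf=\int f\,r^{-s}dr/r$ intertwines $\rho$ with $I(s)$, and $\rho\cong\int_\R I(it)\,dt$.

\begin{lemma}\label{action}
For $X=[w,F]\in\bar\fn$, $w\in U$, we have on $\cD$
\[
d\Pi(X)=d\rho(X)+p_X,\qquad p_X=-\tfrac i4\,r^{-2}\,\partial_wq(u).
\]
If $C_\fh$ is the Casimir element for $B$, there is a real constant $c_0$ such that $C=\frac12(d\Pi(C_\fh)+c_0)$ is given on $\cD$ by
\begin{equation}\label{cas}
C=(r\partial_r)^2+q(u)\,r^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
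Put $p=\Phi(X)-d\rho(X)$. It commutes with $\fn$, since $\Phi=d\rho$ on $\fl+\fn$. In the variable $x$,
\[
d\rho(X)=-\tfrac12\partial_{[x,[x,X]]}-\theta([x,X])\,y\partial_y+(\text{a linear function of }x),
\]
while $v\in U$ acts as multiplication by $-iy\,\Omega(x,v)$. Since $\theta([x,X])=\Omega(x,[X,E])$, we get $[d\rho(X),E]=\Phi([X,E])$. So $p$ also commutes with $E$, and it is multiplication by an element of $\C[y^{\pm1},u]$. It has weight $-1$ under $\ad Z$. The uniqueness of $\Phi$ shows that $\Phi$ commutes with $\sigma$, which acts on \eqref{model} by $y\mapsto-y$. Hence $p$ is even in $y$. These two properties exclude terms of degree at most $2$ in $u$.

Now take three commutators with $v\in U$. Two of them already kill $d\rho(X)$, which has first order in $(x,y)$. As $U$ is abelian, $(\ad v)^3X=\frac32\partial_wq(v)E$. Therefore
\[
(-y)^3\partial_v^3p=\tfrac32\,\partial_wq(v)\,iy ,
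\]
which gives $p=p_X$.

On $I(s)$ the element $C_\fh$ acts by $B(Z,Z)s^2-c_0=2s^2-c_0$, with $c_0$ independent of $s$. Let $n_k\in\fn$ and $X_k\in\bar\fn$ be dual bases. Then $\sum\Omega(n_k,u)X_k=[u,F]$, and so
\[
d\Pi(C_\fh)-d\rho(C_\fh)=2\sum_k i\Omega(n_k,u)\,p_{X_k}=\tfrac12r^{-2}\partial_uq=2q\,r^{-2}.\qedhere
\]
\end{proof}

\subsection{Smooth vectors at $y=0$}

In this subsection $\Xi\ne\emptyset$. We first use the auxiliary splitting $(V_2+V_1)\oplus(V_0+V_{-1})$ from \eqref{bigr}. On the second summand we use the coordinates $y'=\Omega(e_{23},\cdot)$ and $v\in V_0$. The part of $\Xi$ where $y'\ne0$ is the open cell $\exp(\fm_1)\R^\times e_{12}$. All its points are regular, and the generating function $S$ is a cubic form in $v$ divided by $y'$. Put $w_0=\exp\frac\pi2(e_{12}-e_{21})$.

\begin{lemma}\label{weyl}
In the auxiliary model
\begin{equation}\label{w0}
\Pi(w_0)f(y,y',v)=|y/y'|^{1/2}\,e^{iS/y}\,m\,f(-y',y,v),
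\end{equation}
where the unitary operator $m$ depends only on the signs of $y$ and $y'$.
\end{lemma}

\begin{proof}
The map $\Ad(w_0)$ sends $e_{13}$ to $-e_{23}$ and $e_{23}$ to $e_{13}$, and it fixes $V_1$. So \eqref{w0} holds with some measurable unitary-valued function $m(y,y',v)$.

The group $\exp V_0$ acts by translations in $v$, and $w_0$ conjugates it to $\exp\fm_1$. The latter preserves $V_2+V_1$ and $\Xi$. Under $\Lambda_y$ it therefore acts by translations in $v$ conjugated by $e^{iS/y}$. Hence $m$ does not depend on $v$.

The group $\exp(\R Z+\R Z')$ is normalized by $w_0$ and acts by unitary dilations. The element $\exp(aZ+bZ')$ scales $(y,y',v)$ by $(e^{2a+b},e^{a+2b},e^{a+b})$, so it preserves $S/y$. Hence $m$ is invariant under this group, which is transitive on each quadrant of the $(y,y')$-plane.
\end{proof}

We return to the splitting $V=\fn\oplus U$ for the statement of the next result.

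\begin{proposition}\label{trans}
The manifold $\Xi$ is orientable, and $\dim\tau_+=\dim\tau_-=1$. Orient $\Xi$ and $U$. For a regular point $z\in\Xi$ let $j(z)=\pm1$ be the sign of the Jacobian of $\Xi\to U$ at $z$. Then $\tau_\pm$ can be identified with $\C$ so that the following holds. For each regular $z$ there is $f\in\cH^\infty$ with
\[
f(y,u)=|y|^{1/2}e^{iS(u)/y}\big(a_\pm(u)+o(1)\big)\quad(y\to\pm0),\qquad a_-(u)=j(z)\,a_+(u)\ne0,
\]
for all $u$ near the projection of $z$.
\end{proposition}

\begin{proof}
We work in the auxiliary model. Write $m=m_{\sgn y,\sgn y'}$ and put $T_\pm=m_{-,\pm}m_{+,\pm}^{-1}$. These are unitary maps $\tau_+\to\tau_-$. Every smooth vector has the form $\Pi(w_0)f_0$ with $f_0$ smooth. By \eqref{w0} and Lemma \ref{realize}(1), its amplitude $a=|y|^{-1/2}e^{-iS/y}\Pi(w_0)f_0$ satisfies
\begin{equation}\label{glue}
a_-=T_{\sgn y'}\,a_+\qquad\text{on }\{y'\ne0\}.
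\end{equation}
Fix $z_0\in\Xi$ with $y'>0$. Taking $f_0\in\cD$, we obtain waves $f\in\cH^\infty$ at $z_0$ with arbitrary $a_+$.

Let $g\in M$ with $y'(gz_0)\ne0$. The vector $\Pi(g)f=\Lambda_y(g)f$ is smooth, so it satisfies \eqref{glue}. Comparing with Lemma \ref{phase}, we find
\[
T_{\sgn y'(gz_0)}=(\sgn\det d\kappa)\,T_+ .
\]
For $gz_0=z_0$ this shows that the stabilizer of $z_0$ preserves the orientation of the tangent space. So $\Xi$ has an $M$-invariant orientation. For $gz_0=-z_0$ it shows that $T_-=\pm T_+$.

Identify $\tau_+$ with $\tau_-$ by $T_+$. An operator on this space acts on $\cH$ and commutes with $R$ and $M$. The group $\exp\R e_{12}$ acts by translations in $y'$. By \eqref{w0} its conjugate $\exp\R e_{21}$ acts by translations in $y$ and a multiplier, which is a scalar times $1$ or $T_\pm^{\pm1}$. So the operator also commutes with $\exp\R e_{21}$. These subgroups generate $G$, and Schur's lemma gives $\dim\tau_\pm=1$.

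Finally let $z=gz_0$ be regular for the splitting $\fn\oplus U$. Apply Lemma \ref{phase} to $f$, for $g$ followed by the change of model. The resulting smooth vector has $a_-/a_+=\sgn\det d\kappa$. This equals $j(z)$ up to a sign independent of $z$, which we absorb in the identification of $\tau_-$ with $\C$.
\end{proof}

\section{The complete decomposition of $\Pi$ under $H$}

\subsection{The main theorem}

Put $U^+=\{u\in U: q(u)>0\}$. If $u\in U$ and $q(u)\ne0$, then $\Psi(u)\in\fn$. By Lemma \ref{geom}(1), the elements $[u,F]$, $Z$ and $\Psi(u)$ then span an $\fsl_2$ in $\fh$, so the $L$-orbit of $u$ is open. Hence $U^+$ is a finite union of open $L$-orbits.

Suppose $U^+\neq\emptyset$. Then $z_\pm:U^+\to\Xi$ are sections of the projection. So $\Xi\ne\emptyset$, and the points $z_\pm(u)$ are regular. Put $\varepsilon=1$ if $-\sigma$ preserves the orientation of $\Xi$, and $\varepsilon=-1$ if it reverses it. Define
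\[
\cN=\begin{cases}\{1,2,3,\dots\},&\varepsilon=-1,\\ \{\frac12,\frac32,\frac52,\dots\},&\varepsilon=1,\end{cases}
\qquad
\xi_\nu(u)=\tfrac1{\sqrt2}\big(1,\ j(z_-(u))\,e^{i\pi(\nu+1/2)}\big)\in\tau .
\]
The vector $\xi_\nu(u)$ is locally constant on $U^+$.

\begin{theorem}\label{main}
Let $\Pi$ be a minimal representation of $G$. Let $H$ be a connected symmetric subgroup such that $\Pi|_H$ is not discretely decomposable, or more generally such that \eqref{hyp} holds.
\begin{enumerate}
\item If $q|_U=0$, then $\displaystyle\Pi|_H\cong\int_{\R}I(it)\,dt$.
\item If $q|_U\ne0$, then
\[
\Pi|_H\cong\int_0^\infty I(it)\,dt\ \oplus\ \bigoplus_{\nu\in\cN}\ \bigoplus_{\cO\in U^+/L}\pi_{\nu,\cO},
\]
the sum being absent if $U^+=\emptyset$. The representations $\pi_{\nu,\cO}$ are irreducible and pairwise inequivalent. Each $\pi_{\nu,\cO}$ is the completion of a quotient of $I(\nu)$, with the invariant norm given for $\varphi\in C_c^\infty(\fn;\tau)$ by
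\begin{equation}\label{norm}
\|\varphi\|^2=\int_\cO\big|\langle\hat\varphi(u),\xi_\nu(u)\rangle\big|^2\,q(u)^\nu\,du .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For non-Hermitian $\fg$ the representation $\delta$ of the component group of $L$ has dimension two. So $I(it)$ is a sum of at most two degenerate principal series, and these are irreducible for almost all $t$ \cite{B}. For Hermitian $\fg$ we have $U^+=\emptyset$, and the spectrum is purely continuous.
\end{remark}

The proof takes five lemmas. The operator $C$ is essentially self-adjoint on the $H$-smooth vectors, and its spectral projections commute with $H$. In particular they commute with $N$. So $C=\int_U C_u\,du$, with self-adjoint operators $C_u$ on $L^2(\R_+,dr/r;\tau)$.

\begin{lemma}\label{fibre}
For almost all $u$ with $q(u)<0$ we have $C_u=\mathcal B_{q(u)}\otimes1$. For almost all $u\in U^+$ we have $C_u\cong\bigoplus_{\eta^2=\varepsilon}\mathcal B_{q(u),\eta}$, by a change of orthonormal basis in $\tau$ that is locally constant in $u$. In the latter case the eigenvalues are $\nu^2$, $\nu\in\cN$. They are simple, with unit eigenvectors
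\[
e_\nu(r,u)=\sqrt{2\nu}\,J_\nu\big(\sqrt{q(u)}/r\big)\,\xi_\nu(u).
\]
\end{lemma}

\begin{proof}
If $f\in\cH^\infty$, then $f(\cdot,u)$ lies in the domain of $C_u$ for almost all $u$. Apply this to countably many elements of $\cD$. By \eqref{cas}, almost every $C_u$ extends $\mathcal B_{q(u)}\otimes 1$ on test functions. This settles the case $q(u)<0$.

Let $u\in U^+$ and put $j_\pm=j(z_\pm(u))$. Since $z_-(u)=-\sigma z_+(u)$ and $-\sigma$ commutes with the projection to $U$, we have $j_+j_-=\varepsilon$. The generating function at $z_\pm(u)$ is
\[
S(u)=\pm\frac{\Omega(u,\Psi(u))}{6\sqrt{q(u)}}=\pm\sqrt{q(u)}.
\]
Apply Proposition \ref{trans} on a countable cover of $U^+$. For almost all $u$, the domain of $C_u$ contains two functions with leading terms
\[
\zeta^{-1/2}\big(e^{i\zeta},\,j_+e^{-i\zeta}\big),\qquad \zeta^{-1/2}\big(e^{-i\zeta},\,j_-e^{i\zeta}\big),\qquad \zeta=\sqrt{q(u)}/r\to\infty .
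\]
If $\eta^2=\varepsilon$, the first plus $\eta$ times the second is
\[
\zeta^{-1/2}(e^{i\zeta}+\eta e^{-i\zeta})\,(1,\eta j_-).
\]
The two vectors $(1,\eta j_-)$ are orthogonal. Thus $C_u$ extends the self-adjoint operator $\bigoplus_\eta\mathcal B_{q(u),\eta}$, and so equals it. By Proposition \ref{bessel} the eigenvalues are the $\nu^2$ with $\nu>0$ and $e^{2\pi i(\nu+1/2)}=\varepsilon$.
\end{proof}

The next lemma passes from the Lie algebra to the group. Let $\rho'$ be $\rho$ or $I(s)$. Let $\cD_c$ be its space of smooth functions with compact support in $x\in\fn$, and in the case of $\rho$ also in $r$.

\begin{lemma}\label{global}
Let $W:\cD_c\to\cH$ be continuous, linear and $LN$-equivariant. Suppose that for $X\in\bar\fn$ its range lies in the domain of the generator $d\Pi(X)$, and that $d\Pi(X)W=W\,d\rho'(X)$. Then $\Pi(h)W\varphi=W\rho'(h)\varphi$ whenever $h\in H$ and both $\varphi$ and $\rho'(h)\varphi$ lie in $\cD_c$.
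\end{lemma}

\begin{proof}
First let $h=\exp X$ with $X\in\bar\fn$, and let $\varphi$ be supported close to $x=0$. The group $\bar N$ fixes the base point of $H/L\bar N$. So $\rho'(\exp tX)\varphi$ is a smooth curve in $\cD_c$ for $0\le t\le1$. The derivative of $\Pi(\exp(-tX))W\rho'(\exp tX)\varphi$ vanishes, and this gives the assertion.

In general, let $x$ be a point of the support of $\varphi$. Then $h\exp x\in NL\bar N$, so $h=n\,l\exp(X)\exp(-x)$ with $n\in N$, $l\in L$ and $X\in\bar\fn$. The first case gives the assertion for functions supported close to $x$. A partition of unity completes the proof.
\end{proof}

If $W$ is bounded on $\cH$ and $\rho'=\rho$, then $W$ intertwines $\rho$ and $\Pi|_H$, because for fixed $h$ the admissible $\varphi$ are dense. If $\rho'=I(s)$, a partition of unity on $H/L\bar N$ extends $W$ to an $H$-map on all smooth vectors of $I(s)$. The lemma says that the local definitions agree.

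We construct such maps from the dilations $\Delta_sf(r,u)=f(e^{-s}r,u)$. They commute with $\rho$, and Lemma \ref{action} gives
\begin{equation}\label{dil}
d\Pi(X)\Delta_sf=\Delta_s\big(d\rho(X)f+e^{-2s}p_Xf\big),\qquad f\in\cD,\ X\in\bar\fn .
\end{equation}
From now on $q|_U\neq0$. Let $P_c$ and $P_\nu$ be the spectral projections of $C$ for $(-\infty,0]$ and $\{\nu^2\}$.

\begin{lemma}\label{cont}
The representation of $H$ on $P_c\cH$ is equivalent to $\int_0^\infty I(it)\,dt$.
\end{lemma}

\begin{proof}
Lemma \ref{fibre} and Proposition \ref{bessel} give a unitary map
\[
\mathcal F:P_c\cH\to L^2(\R_+\times U,\tfrac{dt}{2\pi}du;\tau),\qquad \mathcal Ff(t,u)=\int\psi_t(r,u)^*f(r,u)\,\frac{dr}r,
\]
which carries $C$ to $-t^2$. The operator-valued kernel satisfies $\psi_t=r^{it}+\Sigma(t,u)r^{-it}+O(r^{-2})$, locally uniformly on $\{t>0,\ q(u)\ne0\}$.

The contractions $A_s=e^{is\sqrt{-C}}P_c$ commute with $\Pi(H)$. For $f\in\cD$ we have, locally uniformly,
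\[
\mathcal FA_s\Delta_sf=\cM_{it}f+e^{2ist}\,\Sigma(t,u)^*\cM_{-it}f+O(e^{-2s}).
\]
The left side is bounded in $L^2$. By the Riemann--Lebesgue lemma, $A_s\Delta_sf$ converges weakly as $s\to\infty$ to
\[
Wf=\mathcal F^{-1}\big((\cM_{it}f)_{t>0}\big).
\]
Thus $W$ commutes with $LN$. Apply $A_s$ to \eqref{dil} and let $s\to\infty$. The graph of $d\Pi(X)$ is weakly closed, so $d\Pi(X)Wf=W\,d\rho(X)f$. By Lemma \ref{global}, $W$ intertwines $\rho$ and $\Pi|_H$. By its formula, $W$ maps the summand $\int_0^\infty I(it)\,dt$ of $\rho$ unitarily onto $P_c\cH$.
\end{proof}

By Lemma \ref{fibre}, $P_\nu\cH=\{\phi(u)e_\nu(r,u):\phi\in L^2(U^+)\}$ for $\nu\in\cN$.

\begin{lemma}\label{disc}
For $\nu\in\cN$ the map $W_\nu\varphi=q^{\nu/2}\langle\hat\varphi,\xi_\nu\rangle\,e_\nu$ extends from $C_c^\infty(\fn;\tau)$ to an $H$-map from the smooth vectors of $I(\nu)$ onto a dense subspace of $P_\nu\cH$.
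\end{lemma}

\begin{proof}
The map $W_\nu$ is continuous on the Schwartz space and has dense range. The quantity $e^{\nu s}J_\nu(e^{-s}\zeta)$ converges to $(\zeta/2)^\nu/\Gamma(\nu+1)$ and is bounded in absolute value by this limit. Dominated convergence gives, for $f\in\cD$,
\[
\lim_{s\to\infty}e^{\nu s}P_\nu\Delta_sf=\frac{\sqrt{2\nu}}{2^\nu\Gamma(\nu+1)}\,W_\nu\cM_\nu f
\]
in norm. So $W_\nu\cM_\nu$ commutes with $LN$. Applying $e^{\nu s}P_\nu$ to \eqref{dil} gives $d\Pi(X)W_\nu\cM_\nu f=W_\nu\cM_\nu\,d\rho(X)f$. The map $\cM_\nu$ takes $\cD$ onto the Schwartz space and intertwines $\rho$ with $I(\nu)$. Hence Lemma \ref{global} applies to $W_\nu$.
\end{proof}

\begin{lemma}\label{irr}
For $\nu\in\cN$ and $\cO\in U^+/L$, the subspace $\{\phi e_\nu:\phi\in L^2(\cO)\}$ is invariant and irreducible under $H$.
\end{lemma}

\begin{proof}
The group $N$ acts on this subspace with simple spectrum $\cO$, and $L$ is transitive on $\cO$. So it is invariant and irreducible under $LN$.

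Take restricted roots of $\fh$ for which $Z$ is dominant. Let $\gamma$ be the highest root of a simple ideal $\fh'$ that meets $\fn$. The group $H$ is generated by $LN$ and the groups $\exp\fh_{-\gamma}$, one for each such ideal. It remains to show that $1_\cO(u)P_\nu$ commutes with $\exp\fh_{-\gamma}$.

Since $\fh$ contains an $\fsl_2$-triple with neutral element $2Z$, the space $\fn$ is a semisimple Jordan algebra. The set $\{q\ne0\}\subset U$ consists of the invertible elements, because these form the open complex orbit. The relative invariant $q$ is a product of powers of the norms of the simple factors. The eigenspaces of $\gamma^\vee$ give the Peirce decomposition $\fn=\fn_2+\fn_1+\fn_0$, where $\fn_2=\fh_\gamma$ and $[\fh_{-\gamma},\fn_0]=0$. Write $u=u_2+u_1+u_0$ for the dual decomposition. Every bounded function of $u_0$ commutes with $\exp\fh_{-\gamma}$.

For almost all $u$ the component $u_0$ is invertible in its Peirce space. A Frobenius transformation in $L$ then carries $u$ to an element $u_2'+u_0$, and this element is invertible exactly when $u_2'\ne0$; see \cite[Ch.~1--2]{BR}. There are three cases.

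If $\dim\fn_2>1$, the set of $u_2'\neq0$ is connected. So the orbit of $u$ is determined by $u_0$, and we are done.

If $\dim\fn_2=1$, homogeneity under $\gamma^\vee$ gives $q(u_2'+u_0)=(u_2')^kq_0(u_0)$ with $k=\theta(\gamma^\vee)\geq1$. For odd $k$ the condition $q>0$ fixes the sign of $u_2'$. On $U^+$ the orbit is again determined by $u_0$.

Let $\dim\fn_2=1$ and let $k$ be even. Then $q$ is divisible by the $k$-th power of the norm of $\fn\cap\fh'$. But $q|_U$ is not a square over $\C$. Indeed $\Omega(w,\Psi(u))=\frac32\partial_wq(u)$ for $u,w\in U$, so otherwise $z_+$ would be a linear map. The irreducible variety $V_\C\cap\Omin$ would then lie in a proper subspace, although it spans $V_\C$. As $q$ has degree four, $k=2$ and the norm has degree one. Thus $\fh'=\fsl(2,\R)$ and $u_2'=u_2$. By Lemma \ref{disc}, $\fh'$ acts on $P_\nu\cH$ with infinitesimal character $k\nu\ge1$, normalized so that the trivial representation has parameter $1$. Only highest and lowest weight modules can then occur, and on each of them $u_2$ has a fixed sign. So $\sgn(u_2)P_\nu$ commutes with $\exp\fh_{-\gamma}$. The orbit is determined by this sign and $u_0$.
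\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{KOlem} we may assume \eqref{hyp}. If $q|_U=0$, then $p_X=0$ in Lemma \ref{action}. Lemma \ref{global} applied to the identity map gives $\Pi|_H=\rho$, which is (1).

If $q|_U\ne0$, Lemma \ref{fibre} shows that $\cH=P_c\cH\oplus\bigoplus_{\nu\in\cN}P_\nu\cH$. The first summand is given by Lemma \ref{cont}. By Lemma \ref{irr} each $P_\nu\cH$ is the sum of irreducible representations $\pi_{\nu,\cO}$. They are distinguished by the eigenvalue $\nu^2$ of $C$ and by the spectrum $\cO$ of $N$. Lemma \ref{disc} realizes them as quotients of $I(\nu)$ with the norm \eqref{norm}.
\end{proof}

\subsection{The dual pair $SL(2,\R)\times M$ and the metaplectic representation}

Let $\fg$ be non-Hermitian, and suppose that $G$ has a minimal representation $\Pi$. Take $\sigma=(-1)^{\ad Z'}$, which satisfies \eqref{hyp}. Then $\fh$ is the sum of $\fsl(2,\R)=\langle e_{23},Z',e_{32}\rangle$ and $\Ad(w_0)\fm$, which we identify with $\fm$. We have $\fn=V_2+V_0$ and $U=V_{-1}+V_1$. The space $J=V_1$ is a cubic Jordan algebra, $q$ is Freudenthal's quartic, and
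\[
q(u)=y'\det(v),\qquad y'=\Omega(e_{23},u),
\]
where $v\in J$ is the component of $u$ and $\det$ is a multiple of the norm of $J$.

The map $-\sigma$ fixes $e_{12}\in\Xi$. On the tangent space $V_{-1}+V_0$ it has determinant $(-1)^{\dim J}$. Hence
\[
\cN=\{1,2,\dots\}\ \text{ for odd }\dim J,\qquad \cN=\{\tfrac12,\tfrac32,\dots\}\ \text{ for even }\dim J .
\]

We pull $\Pi$ back to $\widetilde{SL}(2,\R)\times M$. The central element above $-1\in SL(2,\R)$ has $\theta=-1$, so it exchanges $\tau_+$ and $\tau_-$. Its eigenlines split $\delta$ into two characters $\delta_0$ and $\delta_1=\delta_0\sgn\theta$. Accordingly
\[
I(s)=\bigoplus_{k=0,1}I^{SL_2}_k(s)\boxtimes I^M_k(s),
\]
where $I_k^M(s)$ is induced from the character $\delta_k|\theta|^s$ of the Siegel parabolic subgroup of $M$. Below, $\cO$ denotes an open orbit of its Levi subgroup on $J$.

\begin{corollary}\label{meta}
Under $\widetilde{SL}(2,\R)\times M$ we have
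\[
\Pi\cong\bigoplus_{k=0,1}\int_0^\infty I^{SL_2}_k(it)\boxtimes I^M_k(it)\,dt\ \oplus\ \bigoplus_{\pm}\bigoplus_{\nu\in\cN}\ \bigoplus_{\cO\subset\{\pm\det>0\}}D^\pm_{\nu+1}\boxtimes\pi^M_{\nu,\cO}.
\]
Here $D^\pm_{\nu+1}$ are the two discrete series representations with extreme weight $\nu+1$ in absolute value. The $\pi^M_{\nu,\cO}$ are pairwise inequivalent irreducible unitary representations of $M$. The metaplectic representations of $Sp(V)$ decompose under $M$ as
\[
\Lambda_{\mp1}|_M\cong\bigoplus_{k=0,1}\int_0^\infty I^M_k(it)\,dt\ \oplus\ \bigoplus_{\nu\in\cN}\ \bigoplus_{\cO\subset\{\pm\det>0\}}\pi^M_{\nu,\cO}.
\]
\end{corollary}

\begin{proof}
The orbits in $U^+$ are the sets $\{\pm y'>0\}\times\cO$ with $\pm\det>0$ on $\cO$. Each discrete summand in Theorem \ref{main} is an outer tensor product. Since $\theta(Z')=1$, its first factor is a quotient of a principal series with parameter $\nu$. On this factor $y'$ has simple spectrum $\R_\pm$, so it is $D^\pm_{\nu+1}$. The second factors are distinguished by their Casimir eigenvalue and by the spectrum $\cO$. This gives the first formula.

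Now disintegrate both sides over the spectrum $y'$ of $e_{23}$. By Lemma \ref{realize}(3), conjugated by $w_0$, the fiber of $\Pi$ is $\Lambda_{-y'}$. On $I_k^{SL_2}(it)$ the variable $y'$ has simple spectrum $\R$. Comparing the fibers gives the second formula.
\end{proof}

All the exceptional algebras in the following table have minimal representations \cite{T}. The last column is the number of orbits $\cO$ in $\{\det>0\}$.
\[
\begin{array}{l|l|c|c|c|c}
\fg&\fm&\dim V&\dim J&\nu\in&\#\,\cO\\ \hline
\fg_{2(2)}&\fsl(2,\R)&4&1&\Z&1\\
\mathfrak f_{4(4)}&\mathfrak{sp}(3,\R)&14&6&\frac12+\Z&2\\
\mathfrak e_{6(2)},\ \mathfrak e_{6(6)}&\mathfrak{su}(3,3),\ \fsl(6,\R)&20&9&\Z&2,\ 1\\
\mathfrak e_{7(-5)},\ \mathfrak e_{7(7)}&\mathfrak{so}^*(12),\ \mathfrak{so}(6,6)&32&15&\Z&2,\ 1\\
\mathfrak e_{8(-24)},\ \mathfrak e_{8(8)}&\mathfrak e_{7(-25)},\ \mathfrak e_{7(7)}&56&27&\Z&2,\ 1
\end{array}
\]

\begin{remark}
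For $\fg_{2(2)}$ the group $M$ acts on binary cubics, and $\theta$ takes the value $3$ on its coroot. Corollary \ref{meta} gives the even and odd principal series, each once, and the discrete series of one sign with weights $3\nu+1$, $\nu=1,2,\dots$. This is the theorem of \cite{Z}.
\end{remark}

\begin{remark}
If $\Xi$ contains a point $z\in U$, the part of the tangent space at $z$ fixed by $-\sigma$ is $[\fl,z]$. Hence $\varepsilon=(-1)^{\dim U-\dim L\cdot z}$. For example, consider
\[
(\mathfrak e_{8(8)},\mathfrak{so}(8,8)),\qquad(\mathfrak e_{7(7)},\fsl(8,\R)),\qquad(\mathfrak e_{6(6)},\mathfrak{sp}(4,\R)).
\]
Here $U$ consists of the skew $8\times8$, all $4\times4$, and the symmetric $4\times4$ real matrices respectively. The form $q$ is a nonzero multiple of the Pfaffian or the determinant. Taking $z$ of minimal rank gives the exponents $28-13$, $16-7$ and $10-4$. So $\nu$ is integral for the first two pairs and half-integral for the third.
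\end{remark}

Our argument uses that $\Xi$ is connected. This fails in type $A$, where the boundary condition should depend on further parameters. We have also not treated complex groups or $p$-adic fields. It would be of interest to identify the $\pi_{\nu,\cO}$ with derived functor modules, as \cite{KOr} suggests.

\end{document}
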